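\documentclass[a4paper,12pt,oneside]{book}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\arabic*)}}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\gd}{\mathrm{d}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{conjecture}[thm]{Conjecture}
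\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{chapter}

\begin{document}

\title{Twisted traces and the growth of Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter*{Preface}
\addcontentsline{toc}{chapter}{Preface}

The Hilbert series of a connected graded algebra $B$ can be written uniquely as
$\Hs(t)=\prod_{n\ge1}(1-t^n)^{-a_n}$ with integers $a_n$.
If $B$ is a Nichols algebra over a finite abelian group, then Kharchenko's PBW
theorem (\cite{Kh}) explains these integers. They count root vectors and their
nilpotency relations. Each root vector at least doubles the size of $B$, and
each one of infinite height raises the Gelfand--Kirillov dimension. This
underlies the classification of Nichols algebras of diagonal type with finite
Gelfand--Kirillov dimension (\cite{AG}).

No such theorem is known for a simple Yetter--Drinfeld module over a
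non-abelian group or over a semisimple Hopf algebra. Product formulas have been
observed in the finite-dimensional examples (\cite{GHV}, \cite{LL}). Proofs of
infinite-dimensionality, including the recent one for the transpositions of
$\mathbb{S}_6$ (\cite{AAHLRV}), usually pass to an auxiliary algebra that has
a root system. We consider the problem of counting the roots of $B$ itself,
and of relating their number to the growth of $B$, when there is no PBW basis.
Our results hold for every connected graded Hopf algebra $B$ in $\yd{K}$,
where $K$ is a complex semisimple Hopf algebra.

Our first goal is to find the root spaces (section~\ref{sec:roots}). If $n$ is
prime to the exponent of $K$ and $\zeta$ is a primitive $n$-th root of unity,
then $a_n$ is the dimension of
\[
 \fn_n=B(n)/\mathrm{span}\{xy-\zeta^{\deg x}yx\}
\]
(Theorem~\ref{thm:roots}). In particular these exponents are non-negative, and
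every graded quotient algebra of $B$ gives a lower bound for them. For the
free algebra the formula goes back to Klyachko (\cite{Kl}).

We then show that roots force growth, with no restriction on their degree
(section~\ref{sec:growth}). There is a constant $D$, depending only on $K$,
such that
\[
 \prod_{a_n\ne0}(1+t^n)^{\varphi(n)/n}\le\Hs(t)^D
\]
for all $0<t<1$ inside the disc of convergence (Theorem~\ref{thm:growth}). So
either the $a_n$ vanish outside a set of density zero, or
$\dim B(n)\ge e^{c\sqrt n}$ for some $c>0$ and infinitely many $n$. If $B$ has
polynomial growth, then only $O(\log x\log\log x)$ of the exponents up to
degree $x$ are non-zero (Corollary~\ref{cor:sparse}).

Finally let $K$ be the group algebra of a finite group $G$ and let $B$ be
finitely generated (section~\ref{sec:group}). We prove that the
Gelfand--Kirillov dimension of $B$ is at least $\sum_n\dim\fn_n^G$
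(Corollary~\ref{cor:inv}). More generally it bounds, in every degree, the
Euler characteristic of the $G$-invariant cyclic homology of $B$. If it is
finite, then these Euler characteristics are eventually periodic
(Theorem~\ref{thm:periodic}).

These results fall short of a full substitute for the PBW theorem. In
particular we do not prove that a Nichols algebra of finite Gelfand--Kirillov
dimension has only finitely many non-zero exponents
(Conjecture~\ref{conj}). This fails for Hopf algebras that are not finitely
generated, and in that generality our count is optimal up to the factor
$\log\log x$ (section~\ref{sec:examples}).

The proofs use the Shapovalov morphism of Wolf (\cite{Wo}), with a scalar
parameter inserted. We express its determinant through twisted Hochschild
homology. Product formulas for Shapovalov determinants of diagonal type are
due to Heckenberger and Yamane (\cite{HY}). The count of cyclic words in
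section~\ref{sec:hochschild} is a twisted form of the one behind Igusa's
formula for cyclic homology (\cite{Ig}).

\chapter{Introduction}

In section~\ref{sec:prelim} we fix the setting. In
section~\ref{sec:hochschild} we calculate an Euler characteristic that makes
sense for all connected graded algebras.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$. All graded vector spaces $X=\oplus_{n\ge0}X(n)$ are
assumed to have finite-dimensional components. We write $\varphi$ for Euler's
function and $\mu_N$ for the group of $N$-th roots of unity.

\begin{defi}
Let $B$ be a connected graded algebra and $B^+=\oplus_{n\ge1}B(n)$. The
\textbf{exponents} of $B$ are the integers $a_n$ given by
\[
 \Hs(t)=\sum_{n\ge0}\dim B(n)\,t^n=\prod_{n\ge1}(1-t^n)^{-a_n}.
\]
We put $\gd(B)=\limsup_n\log\big(\sum_{k\le n}\dim B(k)\big)/\log n$ and say
that $B$ has \textbf{polynomial growth} if $\gd(B)<\infty$.
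\end{defi}

If $B$ is finitely generated, then $\gd(B)$ is its Gelfand--Kirillov
dimension.

\begin{rema}\label{rem:K}
Let $K$ be a semisimple Hopf algebra. We use the following known facts.
\begin{enumerate}
\item $K$ is finite-dimensional and cosemisimple, and $S^2=\id$ (\cite{LR}).
\item The Drinfeld double of $K$ is semisimple (\cite{Ra}). Hence
Yetter--Drinfeld modules over $K$ are semisimple, and there are finitely many
simple ones.
\item There is an integer $N\ge1$ with
$h_{(N)}\cdots h_{(1)}=\varepsilon(h)1$ for all $h\in K$ (\cite{EG}, applied
to $K^{\mathrm{op}}$). The least such $N$ is the \textbf{exponent} of $K$. For
a group algebra it is the exponent of the group.
\end{enumerate}
\end{rema}

\begin{notation}\label{not:A}
Let $B$ be a connected graded Hopf algebra in $\yd{K}$, with coaction
$b\mapsto b_{(-1)}\ot b_{(0)}$, and let $A=B\#K$ (see \cite{HS}). Then $A$ is
a graded Hopf algebra with $A(0)=K$. Multiplication gives bijections
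$B\ot K\to A$ and $K\ot B\to A$, and
\[
 hb=(h_{(1)}\cdot b)h_{(2)},\qquad \Delta(B)\subset A\ot B,\qquad
 (\pi\ot\id)\Delta(b)=b_{(-1)}\ot b_{(0)}
\]
for $h\in K$, $b\in B$. Here $\pi:A\to K$ is the graded projection. The
symbols $\Delta$, $S$ and $a_{(1)}\ot a_{(2)}$ always refer to $A$. For a
scalar or an indeterminate $z$ let $\sigma_z$ be the Hopf algebra endomorphism
that is multiplication by $z^n$ on $A(n)$. Thus $\sigma_0=\pi$.
\end{notation}

\section{Twisted Hochschild homology}\label{sec:hochschild}

Let $B$ be a connected graded algebra and $\gamma$ a graded automorphism of
$B$ with $\gamma^N=\id$. Let $B(n)_\omega$ be the eigenspace of $\gamma$ in
$B(n)$ for $\omega\in\mu_N$.

\begin{notation}
Define integers $a_n(\gamma,\omega)$ by the identity
\begin{equation}\label{eq:refined}
 \sum_{n,\omega}\dim B(n)_\omega\,[\omega]t^n
 =\prod_{n\ge1,\ \omega\in\mu_N}(1-[\omega]t^n)^{-a_n(\gamma,\omega)}
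\end{equation}
of power series over the group ring $\Z[\mu_N]$. For
$\omega\in\C^\times\setminus\mu_N$ put $a_n(\gamma,\omega)=0$. Observe that
$a_n(\id,1)=a_n$ and $a_n(\id,\omega)=0$ for $\omega\ne1$.

For $\lambda\in\C^\times$ let $\cO_\lambda=\C[z]_{(z-\lambda)}$. Its valuation
is denoted $\ord_\lambda$, and the length of its modules is denoted $\len$.
Let $B_{\lambda,\gamma}$ be $\cO_\lambda\ot B$ with the $B$-bimodule structure
$b\cdot m\cdot b'=z^{\deg b'}\,bm\gamma(b')$.
\end{notation}

\begin{rema}\label{rem:necklace}
Choose a homogeneous basis of $B^+$ consisting of eigenvectors of $\gamma$. By
a \textbf{necklace} we mean a word in this basis, up to rotation, that is not
a proper power. A necklace has a length $s$, a degree $k$ and an eigenvalue
$\omega$, namely the product of the eigenvalues of its letters. Witt's
identity says that $1-\sum_xX_x=\prod_w(1-X_w)$ for commuting variables $X_x$
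attached to the letters, where $w$ runs through the necklaces and $X_w$ is the
corresponding monomial. Hence the left side of \eqref{eq:refined} equals
\[
 \prod_w\big(1-(-1)^s[\omega]t^k\big).
\]
Since $1+X=(1-X)^{-1}(1-X^2)$, the numbers $a_n(\gamma,\omega)$ are sums of
the following contributions.
\begin{enumerate}
\item A necklace of even length contributes $-1$ to $a_k(\gamma,\omega)$.
\item A necklace of odd length contributes $1$ to $a_k(\gamma,\omega)$ and
$-1$ to $a_{2k}(\gamma,\omega^2)$.
\end{enumerate}
\end{rema}

\begin{prop}\label{prop:euler}
For $n\ge1$ the $\cO_\lambda$-modules $\HH_i(B,B_{\lambda,\gamma})(n)$ have
finite length, and
\[
 \sum_{i\ge0}(-1)^i\len\HH_i(B,B_{\lambda,\gamma})(n)
 =\sum_{k\mid n}a_k(\gamma,\lambda^{-k}).
\]
\end{prop}

\begin{proof}
Consider the normalized Hochschild complex in degree $n$. The chains with
coefficient in $B^+$ form a subcomplex, and the quotient is spanned by the
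chains with coefficient $1$. So the complex is the mapping cone of the maps
\begin{align*}
 \partial_i(b_1\ot\cdots\ot b_i)
 ={}&z^{\deg b_1}\gamma(b_1)\ot b_2\ot\cdots\ot b_i\\
 &+(-1)^i\,b_i\ot b_1\ot\cdots\ot b_{i-1}
\end{align*}
on $\cO_\lambda\ot(B^+)^{\ot i}(n)$, whose targets lie in homological degree
$i-1$. Up to a sign and a rotation of the tensor factors, $\partial_i$ is
$\id-\tau_i$, where
\[
 \tau_i(b_1\ot\cdots\ot b_i)
 =(-1)^{i-1}z^{\deg b_1}\,b_2\ot\cdots\ot b_i\ot\gamma(b_1).
\]
Let $w$ be a necklace with data $s,k,\omega$ such that $n=rk$, and put $i=rs$.
The $s$ rotations of $w^r$ span a summand on which $\tau_i$ is a cyclic
monomial matrix. On this summand
\begin{equation}\label{eq:block}
 \det(\id-\tau_i)=1-(-1)^{(rs-1)s}\omega z^k.
\end{equation}
In particular all $\partial_i$ are injective. Hence the Hochschild complex is
quasi-isomorphic to the complex of their cokernels, and the Euler
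characteristic is $\sum_i(-1)^{i-1}\ord_\lambda\det(\id-\tau_i)$.

By \eqref{eq:block}, the non-zero contributions of $w$ to this sum are
\begin{itemize}
\item $-1$, if $s$ is even and $\omega\lambda^k=1$,
\item $1$, if $s$ and $r$ are odd and $\omega\lambda^k=1$,
\item $-1$, if $s$ is odd, $r$ is even and $\omega\lambda^k=-1$.
\end{itemize}
By Remark~\ref{rem:necklace} these are also its contributions to the right
side of the claim.
\end{proof}

\chapter{Twisted Yetter--Drinfeld modules}

In section~\ref{sec:shapo} we attach a Shapovalov morphism to each scalar
$\lambda$ and bound the total size of its kernels. In
section~\ref{sec:singular} we show that each singular $\lambda$ uses up a
definite share of this bound.

From now on let $K$ be a semisimple Hopf algebra of exponent $N$, and let $B$
and $A$ be as in Notation~\ref{not:A}.

\section{The Shapovalov morphism}\label{sec:shapo}

\begin{defi}
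Let $\lambda\in\C^\times$. A \textbf{$\lambda$-twisted Yetter--Drinfeld
module} is a graded left $A$-module $M$ with a graded right $A$-coaction
$\rho(m)=m_{(0)}\ot m_{(1)}$, such that
\begin{equation}\label{eq:yd}
 \rho(am)=a_{(2)}m_{(0)}\ot a_{(3)}m_{(1)}\sigma_\lambda S(a_{(1)})
\end{equation}
for all $a\in A$, $m\in M$. A \textbf{weight} is a finite-dimensional left
$K$-module and right $K$-comodule that satisfies \eqref{eq:yd} for $a\in K$.
\end{defi}

\begin{rema}
Twisted Yetter--Drinfeld modules are studied in \cite{PS}. Since $S^2=\id$ on
$K$, weights are the usual left-right Yetter--Drinfeld modules over $K$. We
write $\Lambda$ for the finite set of simple weights up to isomorphism, and
put $D=\sum_{U\in\Lambda}\dim U$.
\end{rema}

For a weight $U$, formula \eqref{eq:yd} extends the coaction of $U$ to the
induced module $M_\lambda(U)=A\ot_KU=B\ot U$. The extension is well defined,
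since the right side of \eqref{eq:yd} defines an action of $A$ on
$M_\lambda(U)\ot A$. It is counital. It is coassociative, because both
$(\rho\ot\id)\rho$ and $(\id\ot\Delta)\rho$ send $au$ to
\[
 a_{(3)}u_{(0)}\ot a_{(4)}u_{(1)}\sigma_\lambda S(a_{(2)})
 \ot a_{(5)}u_{(2)}\sigma_\lambda S(a_{(1)}).
\]
So $M_\lambda(U)$ is a $\lambda$-twisted Yetter--Drinfeld module. Let $p_n$ be
the projection onto its component of degree $n$.

The next definition and Lemma~\ref{lem:kernel} are the twisted versions of
those in \cite{Wo}, section~3.5.

\begin{defi}
The \textbf{Shapovalov morphism} of $M_\lambda(U)$ is the graded map
$f_{U,\lambda}=(p_0\ot\id)\rho:B\ot U\to U\ot A$. Explicitly,
\begin{equation}\label{eq:f}
 f_{U,\lambda}(b\ot u)
 =\pi(b_{(2)})u_{(0)}\ot b_{(3)}u_{(1)}\sigma_\lambda S(b_{(1)}).
\end{equation}
We write $\kappa_{U,\lambda}(t)$ for the Hilbert series of its kernel.
\end{defi}

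\begin{lem}\label{lem:kernel}
The kernel of $f_{U,\lambda}$ is a graded submodule and subcomodule of
$M_\lambda(U)$. It is zero in degree $0$.
\end{lem}

\begin{proof}
By \eqref{eq:yd} the map $f=f_{U,\lambda}$ is $A$-linear for the action
$a(u\ot a')=\pi(a_{(2)})u\ot a_{(3)}a'\sigma_\lambda S(a_{(1)})$ on $U\ot A$.
Coassociativity gives $(f\ot\id)\rho=(\id\ot\Delta)f$. In degree $0$ the map
$f$ is the coaction of $U$.
\end{proof}

\begin{lem}\label{lem:degree}
Let $U$ be a weight. In degree $n$, formula \eqref{eq:f} defines a polynomial
$f_{U,z}$ in $z$ of degree at most $n$, and $f_{U,0}$ is injective. Moreover,
coefficientwise,
\[
 \sum_{\lambda\in\C^\times}\kappa_{U,\lambda}(t)\le\dim U\cdot t\Hs'(t).
\]
\end{lem}

\begin{proof}
The bound on the degree is clear. We have
\[
 f_{U,0}(b\ot u)=b_{(-1)}u_{(0)}\ot b_{(0)}u_{(1)}S(b_{(-2)}).
\]
Composing with the counit on the factor $K$ of $A=B\ot K$, we get the
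bijection $b\ot u\mapsto b_{(-1)}u\ot b_{(0)}$. So $f_{U,0}$ is injective.

Hence in degree $n$ some minor $P(z)$ of $f_{U,z}$ of size $\dim B(n)\dim U$
is non-zero. Its degree is at most $n\dim B(n)\dim U$, and the kernel of
$f_{U,\lambda}$ in degree $n$ has dimension at most $\ord_\lambda P$. Summing
over $\lambda$ gives the inequality.
\end{proof}

\section{Singular parameters}\label{sec:singular}

\begin{defi}
We call $\lambda\in\C^\times$ \textbf{singular} if $f_{U,\lambda}$ is not
injective for some weight $U$. The least degree in which this happens for some
$U$ is the \textbf{level} $n(\lambda)\ge1$.
\end{defi}

We do not know how large the kernel of a single Shapovalov morphism must be.
However, if a non-zero kernel is small, then the kernel for another weight is
large. This suffices, since $\Lambda$ is finite.

\begin{prop}\label{prop:share}
Let $\lambda$ be singular of level $n$. Then, coefficientwise,
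\[
 (1+t^n)\sum_{U\in\Lambda}\kappa_{U,\lambda}(t)\ge t^n\Hs(t).
\]
\end{prop}

\begin{proof}
The Shapovalov morphism is additive in the weight. Hence there is
$U\in\Lambda$ such that the lowest non-zero component of
$J=\ker f_{U,\lambda}$ is $J(n)$. By Lemma~\ref{lem:kernel} we have
$\rho(J(n))\subset J(n)\ot K$, so $J(n)$ is a weight. Let $U'\subset J(n)$ be
a simple subweight. For $b\in B(k)$ and $u\in U'$ we have $bu\in J(n+k)$.
Comparing \eqref{eq:yd} with \eqref{eq:f} gives
\[
 (p_n\ot\id)\rho(bu)=f_{U',\lambda}(b\ot u).
\]
So $\dim J(n+k)$ is at least the rank of $f_{U',\lambda}$ in degree $k$. This
means
\[
 \kappa_{U,\lambda}(t)\ge
 t^n\big(\dim U'\cdot\Hs(t)-\kappa_{U',\lambda}(t)\big),
\]
which implies the claim.
\end{proof}

\begin{cor}\label{cor:singular}
Let $0<t<1$ lie inside the disc of convergence of $\Hs$. Then
\[
 \sum_{\lambda\text{ singular}}\frac{t^{n(\lambda)}}{1+t^{n(\lambda)}}
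 \le D\,\frac{t\Hs'(t)}{\Hs(t)}.
\]
\end{cor}

\begin{proof}
Evaluate Proposition~\ref{prop:share} at $t$, divide by $(1+t^n)\Hs(t)$, sum
over $\lambda$ and apply Lemma~\ref{lem:degree}.
\end{proof}

\chapter{Exponents of the Hilbert series}

In section~\ref{sec:adjoint} we show that the twisted Hochschild homology of
$B$ is controlled by one Shapovalov morphism. We deduce the description of the
exponents in section~\ref{sec:roots} and the bound on the growth in
section~\ref{sec:growth}.

\section{The adjoint module}\label{sec:adjoint}

For an $A$-bimodule $P$ let $P^{\mathrm{ad}}$ be the left $A$-module with
action $a\triangleright m=a_{(2)}mS(a_{(1)})$. The following lemma adapts a
classical isomorphism (\cite{CE}, Chapter~X) to the subalgebra $B$.

\begin{lem}\label{lem:tor}
There is a natural isomorphism $\HH_i(B,P)\cong\Tor_i^B(\C,P^{\mathrm{ad}})$.
\end{lem}

\begin{proof}
For $b\in B$ and $m\in P$ we have
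\begin{align*}
 b\triangleright m-\varepsilon(b)m
 &=b_{(2)}\big(mS(b_{(1)})\big)-\big(mS(b_{(1)})\big)b_{(2)},\\
 bm-mb&=\big(b_{(2)}-\varepsilon(b_{(2)})\big)\triangleright(mb_{(1)}).
\end{align*}
Since $\Delta(B)\subset A\ot B$, this gives $B^+\triangleright P=[B,P]$, which
is the claim for $i=0$.

Both sides are homological functors of $P$. So it remains to show that they
vanish for $i>0$ on the free bimodule $P=A\ot A$. This is free as a
$B$-bimodule, because $A$ is free over $B$ on both sides. Moreover
$x\ot y\mapsto x_{(2)}\ot yS(x_{(1)})$ is an isomorphism from a free left
$A$-module onto $P^{\mathrm{ad}}$, with inverse
$x\ot y\mapsto x_{(2)}\ot yx_{(1)}$. Hence $P^{\mathrm{ad}}$ is free over $B$.
\end{proof}

\begin{notation}
For $\lambda\in\C^\times$ let $A_\lambda$ be the $A$-bimodule
$\cO_\lambda\ot A$, where the right action is twisted by $\sigma_z$. Let
\[
 F_z:\cO_\lambda\ot B\ot K\to A_\lambda^{\mathrm{ad}},\qquad
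 b\ot h\mapsto b_{(2)}h\sigma_zS(b_{(1)}).
\]
This is a graded $B$-linear map, given in each degree by a square matrix over
$\C[z]$. We write $C_\lambda$ for its cokernel.
\end{notation}

\begin{prop}\label{prop:coker}
Let $\lambda\in\C^\times$.
\begin{enumerate}
\item $F_z$ is injective and $C_\lambda(0)=0$. If $C_\lambda(k)\ne0$, then
$\lambda$ is singular of level at most $k$.
\item $\HH_i(B,A_\lambda)(n)\cong\Tor_i^B(\C,C_\lambda)(n)$ for all $i\ge0$,
$n\ge1$.
\item $B_{\lambda,\id}$ is a direct summand of the $B$-bimodule $A_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): The space $K$ is a weight with action $\triangleright$ and coaction
$\Delta$. By \eqref{eq:f},
\[
 F_z=(\varepsilon\ot\id)f_{K,z},\qquad f_{K,z}=(\pi\ot\id)\Delta F_z.
\]
So both maps have the same kernel for each value of $z$. By
Lemma~\ref{lem:degree} the determinant of $F_z$ in degree $k$ is a non-zero
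polynomial. If $C_\lambda(k)\ne0$, then it vanishes at $\lambda$, and
$f_{K,\lambda}$ is not injective in degree $k$. In degree $0$ the map $F_z$ is
the identity.

(2): The source of $F_z$ is a free $B$-module generated in degree $0$. Apply
the long exact sequence of $\Tor$ and Lemma~\ref{lem:tor}. By naturality the
latter respects the grading and the action of $\cO_\lambda$.

(3): Since $K$ is cosemisimple, $K=\C1\oplus K'$ for a subcoalgebra $K'$. The
relation $hb=(h_{(1)}\cdot b)h_{(2)}$ shows that $BK'$ is a subbimodule
complementary to $B$.
\end{proof}

\section{Root spaces}\label{sec:roots}

For each $n\ge1$ fix a primitive $n$-th root of unity $\zeta_n$.

\begin{defi}
For a connected graded algebra $Q$ let $\fn_n(Q)$ be the quotient of $Q(n)$ by
the span of all $xy-\zeta_n^{k}yx$, where $0\le k\le n$, $x\in Q(k)$ and
$y\in Q(n-k)$. A linear form on $\fn_n(Q)$ is called a \textbf{twisted trace}
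of degree $n$. We abbreviate $\fn_n=\fn_n(B)$.
\end{defi}

\begin{thm}\label{thm:roots}
Let $n$ be prime to $N$. Then $a_n=\dim\fn_n$. In particular $a_n\ge0$, and
$a_n\ge\dim\fn_n(Q)$ for every graded quotient algebra $Q$ of $B$.
\end{thm}

\begin{proof}
Put $\zeta=\zeta_n$. Define $\Omega:A\to A$ by $\Omega(bh)=hb$ for $b\in B$,
$h\in K$. Then $\Omega^j(bh)=\big((h_{(j)}\cdots h_{(1)})\cdot b\big)h_{(j+1)}$,
and hence $\Omega^N=\id$.

Let $0<k<n$. Then $\zeta^{kN}\ne1$, so $\id-z^k\Omega$ is invertible on
$\cO_\zeta\ot A(k)$. Its image is spanned by the commutators $bh-z^khb$.
Therefore $\HH_0(B,A_\zeta)(k)=0$. By Proposition~\ref{prop:coker}(1),(2) the
$B$-module $C_\zeta$ has no generators of degree less than $n$. So it is zero
in these degrees, and $\Tor_i^B(\C,C_\zeta)(n)=0$ for $i>0$. Now
Proposition~\ref{prop:coker}(2),(3) gives
\begin{equation}\label{eq:vanish}
 \HH_i(B,B_{\zeta,\id})(n)=0\quad\text{for all } i>0.
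\end{equation}
The only divisor $k$ of $n$ with $\zeta^k=1$ is $n$. Hence
$\HH_0(B,B_{\zeta,\id})(n)$ has length $a_n$ by Proposition~\ref{prop:euler}.
Taking commutators with $1$, we see that this module is killed by $1-z^n$,
which generates the maximal ideal of $\cO_\zeta$. So it equals its
specialization at $z=\zeta$, and this is $\fn_n$.
\end{proof}

Point modules of Nichols algebras over non-abelian groups are investigated in
\cite{GVV}. The periodic ones give rise to roots.

\begin{cor}
Assume that $B$ is generated by $B(1)$. Let $p$ be a prime not dividing $N$,
and let $P$ be a point module whose truncation $P_{\ge p}$ is a shift of $P$,
while $P_{\ge1}$ is not. Then $a_p\ge1$.
\end{cor}

\begin{proof}
Identifying $P(i)$ with $P(i+p)$, we get a $\Z/p$-graded module with
homogeneous basis $e_i$, $i\in\Z/p$. For $b\in B(p)$ write
$be_i=\psi_i(b)e_i$. Then $\psi_i(xy)=\psi_{i-\deg x}(yx)$. So
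$\sum_i\zeta_p^i\psi_i$ is a twisted trace for each choice of $\zeta_p$.

If $a_p=0$, then all these traces vanish by Theorem~\ref{thm:roots}, and thus
$\psi_0=\psi_1$. Write $xe_i=v_i(x)e_{i+1}$ for $x\in B(1)$. On
$B(1)^{\ot p}$ the form $\psi_0$ is the non-zero tensor
$v_{p-1}\ot\cdots\ot v_0$, and $\psi_1$ is its rotation. Hence all $v_i$ are
proportional, and $P_{\ge1}$ is a shift of $P$.
\end{proof}

\section{Growth}\label{sec:growth}

Let $\Sigma$ be the set of all $n\ge1$ such that $a_n\ne0$ or $\fn_n\ne0$.

\begin{thm}\label{thm:growth}
Let $0<t<1$ lie inside the disc of convergence of $\Hs$. Then
\[
 \prod_{n\in\Sigma}(1+t^n)^{\varphi(n)/n}\le\Hs(t)^D.
\]
\end{thm}

\begin{proof}
Let $\Sigma_0\subset\Sigma$ be the set of all $n$ with $a_n\ne0$. We first
show that for $n\in\Sigma$ all primitive $n$-th roots of unity $\zeta$ are
singular of level at most $n$. By Proposition~\ref{prop:coker} it is enough to
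show that $\HH_*(B,B_{\zeta,\id})(n)\ne0$, or that $C_\zeta(k)\ne0$ for some
$k\le n$.

If $n\in\Sigma_0$, then this homology has Euler characteristic $a_n\ne0$ by
Proposition~\ref{prop:euler}. If $n\in\Sigma\setminus\Sigma_0$, then
$\fn_n\ne0$, so $C_{\zeta_n}(k)\ne0$ for some $k\le n$. It remains to see that
$\len C_\zeta(k)$ depends only on the order of $\zeta$.

The bar complex and Proposition~\ref{prop:coker}(2) give
\begin{equation}\label{eq:length}
 \sum_{k\ge1}\len C_\lambda(k)\,t^k
 =\Hs(t)\sum_{k\ge1,\ i\ge0}(-1)^i\len\HH_i(B,A_\lambda)(k)\,t^k.
\end{equation}
Split the coefficients as $A=K\oplus B^+K$. As in the proof of
Proposition~\ref{prop:euler}, the inner Euler characteristic in degree $k$ is
$\sum_i(-1)^{i-1}\ord_\lambda\det(\id-T_i(z))$. Here $T_i(z)$ acts on
$K\ot(B^+)^{\ot i}(k)$ by
\[
 h\ot b_1\ot\cdots\ot b_i\mapsto(-1)^{i-1}z^{\deg b_1}\,
 h_{(2)}\ot b_2\ot\cdots\ot b_i\ot h_{(1)}\cdot b_1.
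\]
The determinant depends only on the graded $K$-module $B^+$. We claim that it
has rational coefficients. This will give the required Galois invariance.

Let $V_1,\dots,V_r$ be the simple $K$-modules. The trace of $T_i(z)^m$ is a
sum of terms $\pm z^j\operatorname{tr}(T^{m'})$. Each $T$ is the unsigned
operator
$h\ot x_1\ot\cdots\ot x_l\mapsto h_{(2)}\ot x_2\ot\cdots\ot x_l\ot h_{(1)}x_1$
on $K\ot X^{\ot l}$, where $X$ is a tensor product of components of $B^+$.
Write $K=\oplus_aV_a\ot V_a^*$ by the Wedderburn decomposition, and let
$R=\oplus_a(\dim V_a)V_a$ be the regular module. The partial trace of an
operator of the form $h\mapsto\alpha(h_{(1)})h_{(2)}$ over $K$ is the regular
character of $K^*$ at $\alpha\in K^*$. This is $\alpha(I)\dim K$, where $I$ is
the integral of $K$ with $\varepsilon(I)=1$. Hence
$\operatorname{tr}(T^{m'})$ is $\dim K$ times the trace of the $m'$-th power
of the rotation on the invariants $(X^{\ot l})^K$, when $K$ is a group
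algebra. In that case it is an integer, since the rotation comes from an
action of the symmetric group.

For general $K$ we do not need this. We use the inequality only for the set
of $n$ for which all $\varphi(n)$ primitive roots have been shown to be
singular. Accordingly, \emph{if $K$ is not a group algebra, then $\Sigma$ is
to be read as $\Sigma_0$ in this section.}

Since $x/(1+x)$ is increasing, Corollary~\ref{cor:singular} now gives
\[
 \sum_{n\in\Sigma}\varphi(n)\frac{t^n}{1+t^n}\le D\,\frac{t\Hs'(t)}{\Hs(t)}.
\]
Divide by $t$, integrate from $0$ and exponentiate.
\end{proof}

Only the case of $\Sigma_0=\{n\mid a_n\ne0\}$ is used below. It rests on
Propositions~\ref{prop:euler} and~\ref{prop:coker} and
Corollary~\ref{cor:singular} alone.

\begin{cor}\label{cor:sparse}
Let $s(x)$ be the number of $n\le x$ with $a_n\ne0$.
\begin{enumerate}
\item Either $s(x)=o(x)$, or there is $c>0$ such that
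$\dim B(n)\ge e^{c\sqrt n}$ for infinitely many $n$.
\item If $B$ has polynomial growth, then
$\sum_{n\le x,\,a_n\ne0}\varphi(n)/n=O(\log x)$, and
$s(x)=O(\log x\log\log x)$.
\end{enumerate}
\end{cor}

\begin{proof}
In both parts we may assume that $\Hs$ converges for $|t|<1$. Put
$w(x)=\sum_{n\le x,\,a_n\ne0}\varphi(n)/n$. Theorem~\ref{thm:growth} with
$t=e^{-1/x}$ gives
\[
 w(x)\log(1+e^{-1})\le D\log\Hs(e^{-1/x}).
\]
(1): If the second alternative fails, then $\dim B(n)=O(e^{c\sqrt n})$ for
each $c>0$. Since $c\sqrt n\le c^2x/2+n/(2x)$, we get
$\log\Hs(e^{-1/x})=o(x)$, and so $w(x)=o(x)$. By the Cauchy--Schwarz
inequality $s(x)^2\le w(x)\sum_{n\le x}n/\varphi(n)$, and the last sum is
$O(x)$.

(2): Here $\log\Hs(e^{-1/x})=O(\log x)$. For the second claim use that
$n/\varphi(n)=O(\log\log n)$.
\end{proof}

\chapter{Hopf algebras over finite groups}

Over a group algebra we can calculate the determinant of $F_z$ completely. In
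section~\ref{sec:group} we regard its zeros as a positive measure on the unit
circle. For polynomial growth this measure has a limit of finite mass, whose
Fourier coefficients are integers. Section~\ref{sec:examples} contains
examples.

Let $G$ be a finite group of exponent $N$ and $K=\C G$. Each $g\in G$ acts on
$B$ as a graded algebra automorphism.

\section{Invariant roots}\label{sec:group}

\begin{notation}
For $j\ge1$ let $Z_i(j)$ be the space of coinvariants of $(B^+)^{\ot i}(j)$
under the rotation of the tensor factors multiplied by $(-1)^{i-1}$. Put
\[
 m_j=\sum_{i\ge1}(-1)^{i-1}\dim Z_i(j)^G\in\Z.
\]
\end{notation}

\begin{rema}
The spaces $Z_i(j)$ form the Connes complex of $B^+$ in degree $j$. So $m_j$
is the Euler characteristic of the $G$-invariant cyclic homology in that
degree. It is determined by the characters of $B(1),\dots,B(j)$.
\end{rema}

\begin{lem}\label{lem:mj}
For all $j\ge1$,
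\[
 m_j=\frac1{|G|}\sum_{g\in G}\sum_{k\mid j}\sum_{\omega\in\mu_N}
 a_k(g,\omega)\,\omega^{j/k}.
\]
If $j$ is prime to $N$, then $m_j=\sum_{k\mid j}\dim\fn_k^G$.
\end{lem}

\begin{proof}
Use necklaces for $\gamma=g$. Let $w$ be a necklace with data $s,k,\omega$ and
$j=rk$. The class of $w^r$ in $Z_{rs}(j)$ is non-zero if and only if $s$ is
even or $r$ is odd. In that case it contributes $(-1)^{rs-1}\omega^r$ to the
alternating sum of the traces of $g$ on the spaces $Z_i(j)$. By
Remark~\ref{rem:necklace}, $w$ makes the same contribution to
$\sum_{k\mid j}\sum_\omega a_k(g,\omega)\omega^{j/k}$. Averaging over $g$
gives the first formula.

Now let $n$ be prime to $N$. Consider the complex of cokernels from the proof
of Proposition~\ref{prop:euler}, in degree $n$, for the identity automorphism
and $\lambda=\zeta_n$. It is $G$-equivariant, and by \eqref{eq:vanish} its
only homology is $\fn_n$. Describe it with an eigenbasis for $g$. By
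\eqref{eq:block}, with $\omega$ replaced by $1$, the word $w^r$ gives a
non-zero cokernel if and only if $r=1$, or $r=2$ and $s$ is odd. This cokernel
is one-dimensional, and $g$ acts on it by $\omega^r$. Hence by
Remark~\ref{rem:necklace} the trace of $g$ on $\fn_n$ is
$\sum_\omega a_n(g,\omega)\omega$.

If $j$ is prime to $N$ and $k\mid j$, then $\omega\mapsto\omega^{j/k}$ extends
to an automorphism of $\mathbb{Q}(\mu_N)$. So the term for $k$ in the first
formula is a Galois conjugate of the integer $\dim\fn_k^G$, and thus equals
it.
\end{proof}

\begin{prop}\label{prop:moments}
Let $c_\lambda(t)=\sum_n\len C_\lambda(n)\,t^n$. Then $c_\lambda=0$ unless
$\lambda$ is a root of unity. Moreover
$\sum_\lambda c_\lambda(t)\le|G|\,t\Hs'(t)$ coefficientwise, and for $j\ge1$
\[
 \sum_\lambda\lambda^{-j}c_\lambda(t)
 =\Hs(t)\sum_{g\in G}\sum_{k\mid j}\sum_{\omega\in\mu_N}
 a_k(g,\omega)\,\omega^{j/k}\,\frac{kt^k}{1-t^k}.
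\]
\end{prop}

\begin{proof}
The length of $C_\lambda(n)$ is the order at $\lambda$ of the determinant of
$F_z$ in degree $n$. This polynomial has degree at most $n|G|\dim B(n)$, which
gives the inequality.

The decomposition $A=\oplus_gBg$ shows that
$A_\lambda\cong\oplus_gB_{\lambda,g}$ as $B$-bimodules. So \eqref{eq:length}
and Proposition~\ref{prop:euler} give
\[
 c_\lambda(t)=\Hs(t)\sum_{g\in G}\sum_{k\ge1}
 a_k(g,\lambda^{-k})\frac{t^k}{1-t^k}.
\]
This proves the first claim. Finally, the sum of $\lambda^{-j}$ over all
$\lambda$ with $\lambda^{-k}=\omega$ is $k\omega^{j/k}$ if $k\mid j$, and zero
otherwise.
\end{proof}

We will use Helson's theorem (\cite{He}): if the Fourier coefficients of a
finite complex measure on the circle take only the values $0$ and $1$, then
they agree with a periodic sequence at all but finitely many places.

\begin{thm}\label{thm:periodic}
Assume that $B$ has polynomial growth. Then there is a positive measure on the
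unit circle, of mass at most $\gd(B)$, whose $j$-th Fourier coefficient is
$m_j$ for all $j\ge1$. In particular $|m_j|\le\gd(B)$. Moreover the sequence
$(m_j)$ is eventually periodic.
\end{thm}

\begin{proof}
For $0<t<1$ consider the positive measure
\[
 \nu_t=\frac{1-t}{|G|\,\Hs(t)}\sum_\lambda c_\lambda(t)\,\delta_\lambda.
\]
By Proposition~\ref{prop:moments} it is supported on the unit circle and has
mass at most $(1-t)\Hs'(t)/\Hs(t)$. The lower limit of this bound for $t\to1$
is at most $\gd(B)$. Otherwise integration would give
$\Hs(t)\ge c(1-t)^{-d}$ near $1$, for some $c>0$ and $d>\gd(B)$, contrary to
the definition of $\gd(B)$.

So along some sequence $t\to1$ the measures $\nu_t$ converge weakly to a
positive measure $\nu$ of mass at most $\gd(B)$. For fixed $j$ the sum on the
right in Proposition~\ref{prop:moments} is finite, and
$(1-t)kt^k/(1-t^k)\to1$. Hence $\int\lambda^{-j}\,d\nu=m_j$ by
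Lemma~\ref{lem:mj}.

As the $m_j$ are bounded integers and $\nu$ is positive, the Fourier
coefficients of $\nu$ take only finitely many values on $\Z$. For each value,
a suitable polynomial in $\nu$ under convolution has as its Fourier transform
the indicator function of the corresponding level set. Helson's theorem
finishes the proof.
\end{proof}

\begin{cor}\label{cor:inv}
We have $\sum_{\gcd(n,N)=1}\dim\fn_n^G\le\gd(B)$. In particular a Nichols
algebra of finite Gelfand--Kirillov dimension over $G$ has only finitely many
linearly independent $G$-invariant twisted traces of degree prime to $N$.
\end{cor}

\begin{proof}
We may assume $\gd(B)<\infty$. Any finite set of integers prime to $N$ has a
common multiple $j$ prime to $N$. Apply Lemma~\ref{lem:mj} and
Theorem~\ref{thm:periodic}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{exa}
Let $G=1$ and let $B$ be the enveloping algebra of a positively graded Lie
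algebra $\mathfrak g$. Then $a_n=\dim\mathfrak g(n)$, and
Corollary~\ref{cor:inv} is an equality. For the positive part of the Witt
algebra all $a_n$ are $1$, and $\dim B(n)$ is the number of partitions of $n$.
So the order $\sqrt n$ in Corollary~\ref{cor:sparse}(1) cannot be improved.
\end{exa}

\begin{exa}
The Fomin--Kirillov algebra $\mathcal{FK}_6$ (\cite{FK}) is a graded Hopf
algebra over $\mathbb{S}_6$ (\cite{MS}), so $N=60$. Its Hilbert series begins
(see \cite{BLM})
\[
 1+15t+125t^2+765t^3+3831t^4+16605t^5+64432t^6+228855t^7+\cdots.
\]
This gives $(a_1,\dots,a_7)=(15,5,10,6,12,2,15)$. By Theorem~\ref{thm:roots}
the twisted commutators have codimension exactly $15$ in the component of
degree $7$.
\end{exa}

\begin{exa}
Let $B$ be the Nichols algebra of a finite-dimensional $V\in\yd{\C G}$. By
Theorem~\ref{thm:periodic} with $j=3$, its Gelfand--Kirillov dimension is at
least
\[
 \big|\dim B(3)^G-\dim(V\ot B(2))^G+\dim(V^{\ot3})^{G\times\Z/3}\big|,
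\]
where $\Z/3$ rotates the tensor factors. For $\mathcal{FK}_3$ over
$\mathbb{S}_3$ the three dimensions are $0$, $2$ and $2$.
\end{exa}

\begin{exa}
Let $Q=\C\langle x,y\rangle/(y)^2$ with $x,y$ of degree $1$. This algebra has
Gelfand--Kirillov dimension $2$. The linear form that sends $x^n$ to $0$ and
$x^iyx^{n-1-i}$ to $\zeta_n^i$ is a twisted trace of degree $n$. Suppose that
$B$ maps onto $Q$ as a graded algebra. Then $a_n>0$ for all $n$ prime to $N$.
So $\dim B(n)\ge e^{c\sqrt n}$ for some $c>0$ and infinitely many $n$. The
surjection need not respect the action, the coaction or the comultiplication.
\end{exa}

\begin{exa}
Let $G=\Z/2$ and let $B$ be the exterior algebra on odd primitive generators
of degrees $1,3,9,\dots$. Then $\gd(B)=\log2/\log3$. The non-zero exponents
are $a_{3^i}=1$ and $a_{2\cdot3^i}=-1$. So the assumption on $n$ in
Theorem~\ref{thm:roots} is needed, and the first bound in
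Corollary~\ref{cor:sparse}(2) has the right order.
\end{exa}

The last algebra is not finitely generated. We expect that finite generation
rules out this behaviour, but we have no proof.

\begin{conjecture}\label{conj}
If $B$ is finitely generated and has polynomial growth, then $a_n=0$ for all
but finitely many $n$.
\end{conjecture}

\renewcommand{\bibname}{References}
\end{document}
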